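# Large-Volume Limit of the Lyapunov Spectrum in the Nikolaevskii Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extensive scaling of the Lyapunov spectrum in the Nikolaevskii model has so far been inferred from simulations. We prove that the extremal spectrum has a large-volume limit for every value $\epsilon>0$ of the control parameter. When the spectrum is maximized over all periodic orbits, its density per unit length converges as the size $L$ tends to infinity outside a countable set. The densities of the Lyapunov dimension and of the sum of positive exponents converge to finite positive limits. When it is maximized over all solutions, chaotic ones included, and over a twist in the boundary condition for perturbations, the same holds along a set of sizes of density one. For each individual solution we bound the boundary correction in terms of the rms velocity, which gives a rigorous form of microextensivity.

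---

Chaos in a large homogeneous system is called extensive when its Lyapunov dimension $D(L)$ grows in proportion to the volume [1]. Behind this lies Ruelle's proposal that Lyapunov exponents have a density per unit volume in the large-volume limit [2]. Ruelle proved upper bounds of the right form for fluids. Collet and Eckmann later constructed the $\varepsilon$-entropy per unit volume for the complex Ginzburg-Landau equation [3]. For the Lyapunov spectrum itself the evidence is numerical, notably for the Kuramoto-Sivashinsky (KS) equation [4]. Upper and lower bounds proportional to $L$ would not settle the matter, since $D(L)/L$ could oscillate between them. We know of no earlier proof that such a limit exists for a deterministic equation of this type.

The Nikolaevskii model is the simplest equation with soft-mode turbulence, in which a Turing instability is coupled to a Goldstone mode [5]. Xi, Toral, Gunton and Tribelsky [6] computed its Lyapunov spectrum at $\epsilon=0.2$ and $0.5$. They found that the dimension and the sum of positive exponents are extensive. They also found the linear law to survive very small changes of $L$, the microextensivity seen in the KS equation by Tajima and Greenside [7]. On the rigorous side, Wittenberg constructed absorbing balls for the model, with radii too large to yield extensivity [8]. For the KS equation the mean dissipation was bounded up to logarithms of $L$ in Refs. [9,10]. The logarithms were recently removed by Ingimarson, Kukavica and Xu [11].

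Here we prove that the limit exists for the extremal spectrum of the Nikolaevskii model. The idea is to fill a large system with copies of a smaller one. The spectrum of the large system is then a union of spectra of the small one with twisted boundary conditions. The main step is to show that a twist changes the spectrum only by a boundary term. We do not prove that the spectrum of a typical trajectory converges, or that such a trajectory is chaotic.

The model is
$$
v_t+vv_x=\mathcal Lv,\qquad \mathcal L=-\partial_x^2[\epsilon-(1+\partial_x^2)^2]=(1-\epsilon)\partial_x^2+2\partial_x^4+\partial_x^6, \tag{1}
$$
with period $L>1$ and zero spatial mean. The symbol of $\mathcal L$ is $\sigma(k)=k^2[\epsilon-(1-k^2)^2]$. We take initial data in $H^4$; the solutions are then global, and smooth for $t>0$. We write $\|\cdot\|$ for the norm of $L^2(0,L)$ and $\langle\cdot\rangle$ for the upper limit of long-time averages. The rms velocity $U$ is defined by $U^2=\langle\|v\|^2\rangle/L$. Constants $C$ depend only on the fixed parameter $\epsilon>0$.

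Perturbations of a solution obey
$$
w_t=\mathcal Lw-(vw)_x,\qquad w(x+L)=e^{i\theta}w(x). \tag{2}
$$
The usual exponents belong to $\theta=0$. We keep the constant mode, which adds one zero exponent. The other real twists $\theta$ describe the Bloch components of a perturbation on the whole line.

Write $w=e^{i\theta x/L}\phi$, and let $P_\theta(T)$ be the propagator for the periodic function $\phi$ on $L^2$. After rescaling to the unit circle, $\phi$ solves a sixth-order heat equation with lower-order terms that are polynomial in $\theta$. Duhamel's formula therefore shows that $P_\theta(T)$ is compact, entire in $\theta$, and norm continuous in $\theta$, $L$, $T>0$ and $v(\cdot,0)$.

Let $a_1\ge a_2\ge\dots$ be the singular values of $P_\theta(T)$, and put
$$
\Phi_T(\theta,s)=\sum_i\Big(\frac{\log a_i}{T}-s\Big)_+,\qquad \Phi_v(\theta,s)=\limsup_{T\to\infty}\Phi_T(\theta,s). \tag{3}
$$
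The bulk spectrum of $v$ is the average over twists,
$$
\varphi_v(s)=\limsup_{T\to\infty}\frac1{2\pi L}\int_0^{2\pi}\Phi_T(\theta,s)\,d\theta . \tag{4}
$$
All these functions are convex and nonincreasing in $s$.

The bound (15) below, used at $s-1$, shows that the number of nonzero terms in (3) stays bounded as $T\to\infty$. Hence $\Phi_v=\sum_i(\lambda_i-s)_+$ whenever the Lyapunov exponents $\lambda_i$ exist. The quantities studied in Ref. [6] are recovered from such a function $\Phi(s)$ as
$$
N_>(s)=-\Phi'(s+),\qquad H=\Phi(0),\qquad D=\inf_{s<0}\frac{\Phi(s)}{|s|}. \tag{5}
$$
They are the number of exponents above $s$, the sum of the positive exponents, and the Kaplan-Yorke dimension. The infimum is attained at $s=\lambda_{K+1}$, where $K$ is the Kaplan-Yorke index.

By a periodic orbit we mean a solution with $v(x+cT,t+T)=v(x,t)$ for some $T>0$ and some $c$. Steady states and traveling waves are included. We consider two extremal spectra,
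$$
\Phi(L,s)=\sup_{v\ \text{periodic orbit}}\Phi_v(0,s),\qquad \Phi^*(L,s)=\sup_{\text{all }v,\ \theta\in\mathbb R}\Phi_v(\theta,s). \tag{6}
$$
Formulas (5) attach to the first the quantities $N_>(L,s)$, $H(L)$, $D(L)$, and to the second their starred versions. Forming the dimension from an extremal spectrum is the usual practice in the theory of attractors [12].

**Theorem 1.** *There are a finite convex function $\varphi$ and a countable set $\mathcal N$ such that, for all $s$,*
$$
\Phi(L,s)\le L\varphi(s)+C(1+|s|)\sqrt L\quad(L\notin\mathcal N),\qquad \liminf_{L\to\infty}\frac{\Phi(L,s)}L\ge\varphi(s). \tag{7}
$$
*No size is excluded in the second statement. As $L\to\infty$ outside $\mathcal N$,*
$$
\frac{H(L)}L\to h=\varphi(0),\qquad \frac{D(L)}L\to\delta=\inf_{s<0}\frac{\varphi(s)}{|s|},\qquad \frac{N_>(L,s)}L\to-\varphi'(s), \tag{8}
$$
*the last at every point where $\varphi$ is differentiable. Both $h$ and $\delta$ are finite and positive.*

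**Theorem 2.** *There is a finite convex function $\varphi^*$ such that $\Phi^*(L,s)\le L\varphi^*(s)+C(1+|s|)\sqrt L$ for almost every $L$. Along a set of sizes of density one, $\Phi^*(L,s)/L\to\varphi^*(s)$ for all $s$. Along that set the starred version of (8) holds, again with finite positive $h^*$ and $\delta^*$.*

Both theorems rest on a statement about each individual solution.

**Theorem 3.** *Let $v$ be any solution, and put $b=C(1+U)(1+|s|)$. Then*
$$
\Phi_v(\theta,s)\le L\varphi_v(s)+b\qquad\text{for every real }\theta. \tag{9}
$$
*For every $r>0$, the fraction of twists for which $\Phi_v(\theta,s)<L\varphi_v(s)-rb$ is at most $2e^{-r}$. Moreover, $\varphi_v(s)\le C(1+|s|)^{7/6}$ and $U\le C\sqrt L$.*

We begin the proofs with the amplitude of the solutions. As in Ref. [11], we add a small correction to the energy and use the local variance of the velocity. The correction used there is fitted to the fourth-order operator. Ours is a smoothed version of $\int v_x\log|v_x|\,dx$, which decreases at the rate $\|v_x\|^2$ under the inviscid Burgers flow.

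**Lemma 1.** *Every solution satisfies $\langle\|v_x\|^2\rangle\le CL$ and $U^2\le CL$.*

*Proof.* Fix a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$. For $\ell\le1/2$ let $G(x)=\ell^{-1}\chi(x/\ell)^2$, and let $E[f]=\int G(x-y)f(y)\,dy$ be the local average at $x$. Put
$$
\bar v=E[v],\qquad g=\bar v_x,\qquad \tilde v(y)=v(y)-\bar v(x),
$$
$$
V=E[\tilde v^2],\qquad Q=E[\tilde v^2(v_y-g)],\qquad S=E[\tilde v\,\mathcal Lv].
$$
Since $V_t=2E[\tilde vv_t]$ and $V_x=2E[\tilde vv_y]$, Eq. (1) gives
$$
g_t+(\bar vg)_x=-\tfrac12V_{xx}+\mathcal Lg,\qquad V_t+\bar vV_x=-2gV-2Q+2S .
$$
For a large constant $M$, let $Z=M^2+V$ and $F=\int_0^Lg\log(Z/M^2)\,dx$. One integration by parts yields
$$
\frac{dF}{dt}=\int_0^L\frac{-2g^2V-2gQ+2gS+\frac12V_x^2-V_x\,\mathcal L\bar v}{Z}\,dx. \tag{10}
$$

To estimate this, let $\omega(x)=\int_{x-\ell}^{x+\ell}|v_{yy}|\,dy$. Then $\|\omega\|\le2\ell\|v_{xx}\|$, and $|v_y(y)-g(x)|\le\omega(x)$ for $|y-x|\le\ell$. Also $g=\int G'(x-y)\tilde v(y)\,dy$. With the Cauchy-Schwarz inequality these facts give
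$$
|Q|\le V\omega,\qquad |V_x|\le2\sqrt V\,\omega,\qquad |g|\le C_\ell\sqrt V, \tag{11}
$$
where $C_\ell$ denotes constants that may depend on $\ell$ as well as $\epsilon$.

Let $Y=\|v_x\|^2+\|v_{xx}\|^2+\|v_{xxx}\|^2$. In $S$, move half of the derivatives of each term of $\mathcal Lv$ onto $G\tilde v$, and use $|\tilde v|\le\int_{x-\ell}^{x+\ell}|v_y|\,dy$. This gives $\int|S|\,dx\le C_\ell Y$. We also have $\|\mathcal L\bar v\|\le C_\ell\|v_x\|$ and $\sqrt V/Z\le1/(2M)$. The five terms of (10) are therefore at most, in order,
$$
-2\|g\|^2+C_\ell M^2L,\qquad 2\|g\|\|\omega\|,\qquad \frac{C_\ell Y}{M},\qquad 2\|\omega\|^2,\qquad \frac{C_\ell Y}{M}.
$$
For the first we used $g^2V/Z=g^2-M^2g^2/Z$ and (11). Since $\|g\|\le\|v_x\|$ and $2\|g\|^2\ge\|v_x\|^2-2\|\omega\|^2$, we obtain
$$
\frac{dF}{dt}\le-\|v_x\|^2+\Big(C\ell+\frac{C_\ell}M\Big)Y+C_\ell M^2L. \tag{12}
$$

Put $C_0=2\epsilon+6$. Then $2\sigma(k)+k^2+k^4+k^6\le C_0k^2$, so the energy balance gives
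$$
\frac{d}{dt}\|v\|^2\le-Y+C_0\|v_x\|^2 .
$$
From $\log(1+x)\le\sqrt x$ and (11) we get $|F|\le C_\ell M^{-1}\int V\,dx\le C_\ell M^{-1}\|v\|^2$. Choose first $\ell$ small and then $M$ large, both depending only on $\epsilon$. The corrected energy $\mathcal E=\|v\|^2+C_0F$ then satisfies
$$
\tfrac12\|v\|^2\le\mathcal E\le\tfrac32\|v\|^2,\qquad \frac{d\mathcal E}{dt}+\tfrac12Y\le CL. \tag{13}
$$
Averaging in time gives the first claim. By the Poincaré inequality, (13) also shows that $\|v\|$ is bounded in time.

For the second claim, let $\psi$ be the zero-mean primitive of $\bar v$. It is bounded in time and solves
$$
\psi_t=-\tfrac12(\bar v^2+V)+\mathcal L\psi+\frac{\|v\|^2}{2L}.
$$
At a spatial maximum of $\psi$ we have $\bar v=0$. Everywhere, $V\le C\|v_x\|^2$ and $|\mathcal L\psi|\le C\|v_x\|$. Hence, for almost every $t$,
$$
\frac d{dt}\max_x\psi\ge\frac{\|v\|^2}{2L}-C\|v_x\|^2-C\|v_x\|.
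$$
The left side has zero time average, so $U^2\le CL$. ∎

We next let the twist be complex. Perturbations with exponential spatial profiles are familiar from chronotopic Lyapunov analysis [13], and the subharmonicity of Lyapunov exponents from Ref. [14]. In terms of exterior powers,
$$
\Phi_T(\theta,s)=\max_{m\ge0}\Big(\frac1T\log\|\wedge^mP_\theta(T)\|-ms\Big). \tag{14}
$$
Locally in $\theta$ only finitely many $m$ compete. Thus $\Phi_T$ is nonnegative, continuous and subharmonic in $\theta$. It has period $2\pi$, because multiplication by $e^{2\pi ix/L}$ is a unitary map that intertwines $P_{\theta+2\pi}$ and $P_\theta$.

**Lemma 2.** *Let $B=1+|s|$. For every solution and all sufficiently large $T$,*
$$
\Phi_T(\theta,s)\le CLB^{7/6}\qquad\text{whenever}\qquad|\mathrm{Im}\,\theta|\le\frac{LB^{1/6}}{1+U}. \tag{15}
$$

*Proof.* We may take $|\mathrm{Re}\,\theta|\le\pi$. Put $\kappa=\theta/L$. The self-adjoint part of the generator of the equation for $\phi$ is
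$$
J=\mathrm{Re}\,\sigma(k+\kappa)+W,\qquad W=-\tfrac12v_x+(\mathrm{Im}\,\kappa)\,v .
$$
Here functions of $k\in(2\pi/L)\mathbb Z$ act as Fourier multipliers. The logarithm of an $m$-dimensional volume grows at the rate $\mathrm{Tr}(J\Pi)$, where $\Pi$ is the orthogonal projection onto the evolving $m$-dimensional subspace [12].

Let $\Gamma=1+k^6/4$. Completing a square gives the operator inequality $W\le\Gamma+\frac14W\Gamma^{-1}W$, and
$$
\mathrm{Tr}(W\Gamma^{-1}W)=\frac{\|W\|^2}L\sum_k\frac1{\Gamma(k)}\le C\|W\|^2 .
$$
Since $|\kappa|\le\pi+B^{1/6}$, Young's inequality gives $\mathrm{Re}\,\sigma(k+\kappa)+\Gamma-s\le CB-k^6/4$. Therefore, for every $m$,
$$
\mathrm{Tr}(J\Pi)-ms\le\sum_k\big(CB-k^6/4\big)_++C\|W\|^2\le CLB^{7/6}+C\|W\|^2 .
$$
By Lemma 1 and the definition of $U$, the average of $\|W\|^2$ over $[0,T]$ is at most $CLB^{1/3}$ for large $T$. Now use (14). ∎

The bound (15) is proportional to $L$, but so is the width of the strip on which it holds. The variation along the real axis is controlled by their ratio, from which $L$ cancels. The next lemma makes this precise. It uses the Riesz representation, as is customary in the theory of quasiperiodic operators [15].

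**Lemma 3.** *Let $u(\theta)\ge0$ be continuous, subharmonic and $2\pi$-periodic, with $u\le A$ for $|\mathrm{Im}\,\theta|\le R$. Let $\bar u$ be its mean on the real axis, and put $b=16A/R$. Then on the real axis*
$$
u\le\bar u+b,\qquad \frac1{2\pi}\int_0^{2\pi}e^{(\bar u-u)/b}\,d\theta\le2. \tag{16}
$$

*Proof.* Let $p=(4A/R)(|\mathrm{Im}\,\theta|-R/2)$. Define $\hat u=\max(u,p)$ inside the strip and $\hat u=p$ outside it. Since $p\ge A$ for $|\mathrm{Im}\,\theta|\ge3R/4$, the function $\hat u$ is subharmonic everywhere. It equals $u$ on the real axis.

In the variable $z=e^{i\theta}$, the Riesz measure $\mu$ of $\hat u$ has compact support in $\mathbb C\setminus\{0\}$. Its mass is the sum of the two asymptotic slopes, $8A/R=b/2$. The difference
$$
\hat u-\int\log|z-\zeta|\,d\mu(\zeta)+\frac{4A}R\log|z|
$$
is harmonic and bounded on $\mathbb C\setminus\{0\}$, hence constant. The mean of $\log|z-\zeta|$ over $|z|=1$ is $\log\max(1,|\zeta|)$. So for real $\theta$,
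$$
u(\theta)-\bar u=\int\log\frac{|z-\zeta|}{\max(1,|\zeta|)}\,d\mu(\zeta).
$$
The integrand is at most $\log2$, which gives the first bound.

By Jensen's inequality, the left side of the second bound is at most the supremum over $\zeta$ of the circular mean of $(\max(1,|\zeta|)/|z-\zeta|)^{1/2}$. That mean is unchanged under $\zeta\mapsto1/\bar\zeta$ and increases with $|\zeta|$ on the unit disc. At $|\zeta|=1$ it is at most $\sqrt2$, because $|1-e^{it}|\ge2|t|/\pi$ for $|t|\le\pi$. ∎

*Proof of Theorem 3.* Apply Lemma 3 to $u=\Phi_T(\cdot,s)$, with $A$ and $R$ taken from (15). Then $16A/R=C(1+U)B$, which is the $b$ of the theorem. Letting $T\to\infty$ gives (9).

Next take times along which the upper limit in (4) is attained. Fatou's lemma and (16) give
$$
\frac1{2\pi}\int_0^{2\pi}e^{(L\varphi_v-\Phi_v)/b}\,d\theta\le2,
$$
and Markov's inequality gives the bound $2e^{-r}$. The last two claims follow from Lemmas 2 and 1. ∎

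We now regard a solution of period $L$ as a solution of period $nL$. The perturbations with real twist $\theta$ over the length $nL$ split into $n$ orthogonal invariant subspaces. These have twists $(\theta+2\pi j)/n$ over the length $L$. Thus
$$
\Phi_T^{(nL)}(\theta,s)=\sum_{j=0}^{n-1}\Phi_T^{(L)}\Big(\frac{\theta+2\pi j}n,s\Big). \tag{17}
$$
In particular, replication leaves $\varphi_v$ unchanged.

To pass from spectra to dimensions we use an elementary fact.

**Lemma 4.** *Let $f_n\ge0$ be convex nonincreasing functions on $\mathbb R$ that converge pointwise to a finite function $f$ with $f(0)>0$. Then $\inf_{s<0}f_n(s)/|s|\to\inf_{s<0}f(s)/|s|$.*

*Proof.* The bound on the upper limit is immediate. On $[-s_0,0]$ the convergence is uniform and $f\ge f(0)>0$, so $f_n\ge(1-o(1))f$ there. For $s<-s_0$, convexity gives $f_n(s)/|s|\ge[f_n(-s_0)-f_n(0)]/s_0$. Hence the lower limit is at least $\inf f/|s|-f(0)/s_0$. Let $s_0\to\infty$. ∎

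*Proof of Theorem 1.* Replication reaches only multiples of a given size. We first show that periodic orbits can be deformed in $L$, except at countably many sizes.

Rescale to the unit circle and to unit time, and pass to the frame moving with speed $c$. Equation (1) becomes $v_t=(T/L^6)\,\partial_x^6v+f(v;L,T,c)$, where $f$ is analytic from $H^4\times(1,\infty)\times(0,\infty)\times\mathbb R$ to $L^2$. For such semilinear parabolic equations the time-one map is analytic in the initial datum and the parameters (Ref. [16], Theorem 3.4.4 and Corollary 3.4.5). Its derivative in the datum is compact, by smoothing.

Let $\mathcal P$ be the set of points $z=(v_0,L,T,c)$ for which $v_0$ is a fixed point of this map. By Lyapunov-Schmidt reduction, $\mathcal P$ is locally homeomorphic to a real-analytic subset of a finite-dimensional space. Such sets can be triangulated [17], so $\mathcal P$ is locally connected.

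Call $z\in\mathcal P$ *flexible* if $L$ is not constant on any neighborhood of $z$ in $\mathcal P$. The other points form an open set on which $L$ is locally constant. Since $\mathcal P$ is a separable metric space, $L$ takes only countably many values on that set. Let $\mathcal N$ be the set of these values, and define
$$
\varphi(s)=\sup_{z\ \text{flexible}}\varphi_z(s). \tag{18}
$$
This function is convex, and it is finite by Theorem 3. If $L\notin\mathcal N$, every periodic orbit of size $L$ is flexible. The first part of (7) then follows from (9) and $U\le C\sqrt L$.

For the second part, consider a periodic orbit and a real twist. In the moving frame, Eq. (2) has $T$-periodic coefficients, and the change of frame is unitary. By the spectral radius formula for exterior powers, the exponents are $T^{-1}\log|\nu_i|$, where the $\nu_i$ are the eigenvalues of the monodromy operator. This operator is compact and norm continuous in $(z,\theta)$. Therefore $\Phi_z(\theta,s)$ is jointly continuous in $(z,\theta,s)$. By dominated convergence, its mean over $\theta$ is $L_z\varphi_z(s)$, where $L_z$ is the size of the orbit.

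Fix a flexible $z$ and numbers $\gamma,s_0>0$. Choose a connected neighborhood $\mathcal O$ of $z$ on which
$$
\Big|\frac{\Phi_{z'}(\theta,s)}{L_{z'}}-\frac{\Phi_z(\theta,s)}{L_z}\Big|\le\gamma\qquad(\theta\in\mathbb R,\ |s|\le s_0).
$$
The sizes $L_{z'}$ with $z'\in\mathcal O$ fill an interval of positive length. The integer multiples of a compact subinterval cover a half-line, an observation also used in Ref. [18]. So every large $L$ equals $nL_{z'}$ for some $z'\in\mathcal O$, with $n\to\infty$ as $L\to\infty$.

Let $v$ be the $n$-fold replica of $z'$. By (17), $\Phi_v(0,s)/L$ lies within $\gamma$ of
$$
\frac1{nL_z}\sum_{j=0}^{n-1}\Phi_z\Big(\frac{2\pi j}n,s\Big).
$$
This Riemann sum tends to $\varphi_z(s)$, uniformly for $|s|\le s_0$. Letting $\gamma\to0$ and $s_0\to\infty$ slowly with $L$, we obtain periodic orbits $v_L$, one for every large $L$, such that
$$
\Phi_{v_L}(0,s)/L\to\varphi_z(s)\qquad\text{for all }s. \tag{19}
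$$
Taking the supremum over $z$ proves the second part of (7).

The state $v=0$ is flexible, and its bulk spectrum is
$$
\varphi_0(s)=\frac1{2\pi}\int_{\mathbb R}(\sigma(k)-s)_+\,dk .
$$
The band $\{\sigma>0\}$ has positive length for every $\epsilon>0$. Hence $h>0$, and $\delta$ is at least that length divided by $2\pi$. Also $\delta\le\varphi(-1)<\infty$. The limit of $H(L)/L$ is (7) at $s=0$, and that of $D(L)/L$ follows from Lemma 4. The limit of $N_>/L$ holds because derivatives of convergent convex functions converge wherever the limit is differentiable. ∎

The same argument applies to the largest Kaplan-Yorke dimension of a single periodic orbit, once nearly marginal orbits are excluded. Some exclusion is natural, since the dimension is a discontinuous function of the spectrum at $H=0$. Consider the orbits with $H_v\ge L^{3/4}$, and put $\beta=C\sqrt L$ and $\delta_v=\inf_{s<0}\varphi_v(s)/|s|$. For large $L$, (9) gives $L\varphi_v(s)\ge H_v-\beta>0$ for $s\le0$. A second use of (9) then gives
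$$
D_v\le L\delta_v\Big(1+\frac\beta{H_v-\beta}\Big)+\beta .
$$
Combine this with (19) and Lemma 4. As $L\to\infty$ outside $\mathcal N$, the supremum of $D_v/L$ over these orbits converges to the supremum of $\delta_z$ over flexible $z$ with $\varphi_z(0)>0$.

*Proof of Theorem 2.* Let $q(L,s)$ be the supremum of $\varphi_v(s)$ over all solutions of size $L$. Theorem 3, with $r=1$ for the lower bound, gives
$$
|\Phi^*(L,s)-Lq(L,s)|\le C(1+|s|)\sqrt L. \tag{20}
$$
By (17), $q(nL,s)\ge q(L,s)$.

The function $\varphi_v(s)$ is Borel in $L$ and the rescaled initial datum. Each set $\{L:q(L,s)>\alpha\}$ is thus the projection of a Borel set in a Polish space, and so is Lebesgue measurable [19]. Define $\varphi^*(s)$ as the essential supremum of $q(L,s)$ over $L>1$. It is convex, finite, and at least $\varphi_0$. The upper bound in the theorem follows from (20), first for rational $s$ and then by continuity.

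Fix $s$ and $\alpha<\varphi^*(s)$. The set $\Omega=\{L:q(L,s)>\alpha\}$ has positive measure and contains the integer multiples of its elements. We claim that it has density one.

Given $\gamma>0$, the Lebesgue density theorem provides an interval $I=[x_1,x_2]$ with $x_2\le2x_1$ and $|I\setminus\Omega|\le\gamma|I|$. Choose an integer $n_0\ge2x_1/|I|$, and let $n_{j+1}=\lfloor n_jx_2/x_1\rfloor$. The intervals $n_jI$ cover $[n_0x_1,\infty)$, and $n_j|I|\le2x_1(n_{j+1}-n_j)$. Those that meet $[0,X]$ therefore have total length at most $4X$. In each of them the complement of $\Omega$ occupies a fraction at most $\gamma$. So
$$
|[0,X]\setminus\Omega|\le n_0x_1+4\gamma X,
$$
which proves the claim.

Given countably many sets of density one, a diagonal construction yields a set of density one that is contained in each of them apart from a bounded part. Apply this to all rational $s$ and $\alpha$, and remove the null set on which the upper bound fails. Along the resulting set, $\Phi^*(L,s)/L\to\varphi^*(s)$ for rational $s$, and by monotonicity for all $s$. The starred version of (8) follows as in Theorem 1. ∎

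Finally, Theorem 3 gives a form of microextensivity. The size enters the boundary term $b$ only through $U$. In any family of states with bounded energy density, the sum of positive exponents therefore satisfies
$$
H_v(\theta)=L\varphi_v(0)+O(1)
$$
for all twists outside a set of arbitrarily small prescribed measure. The upper bound holds for every twist, including $\theta=0$. For the replicas of one state, chaotic or not, neither $U$ nor $\varphi_v$ changes, so the points $(L,H)$ stay within a bounded distance of a single straight line.

In conclusion, the extremal Lyapunov spectrum of the Nikolaevskii model has a large-volume limit at every distance from onset. This gives a precise meaning to the intensive spectrum and to the dimension correlation length $1/\delta$, whose counterparts for a chaotic trajectory were measured in Ref. [6]. The extremal and measured values need not agree. At $\epsilon=0.5$ the state $v=0$ alone gives $1/\delta<2.1$, while the measured length is $3.0$. Note also that $H$ is the sum of positive exponents, as in Ref. [6], and in general only bounds the Kolmogorov-Sinai entropy from above.

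Several questions remain. The lower bound in (7) comes with no rate. It is not known whether $\varphi=\varphi^*$, which would be a large-volume version of Eden's conjecture that the extremal dimension is attained on a steady state or periodic orbit [20]. If they are equal, Theorems 1 and 2 together show that the untwisted spectrum, maximized over all solutions, converges outside a null set of sizes. The existence of the limit for typical trajectories is still open.

**References**

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] D. Ruelle, Commun. Math. Phys. **87**, 287 (1982).

[3] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **200**, 699 (1999).

[4] P. Manneville, in *Macroscopic Modelling of Turbulent Flows*, Lecture Notes in Physics 230 (Springer, 1985).

[5] M. I. Tribelsky and K. Tsuboi, Phys. Rev. Lett. **76**, 1631 (1996); P. C. Matthews and S. M. Cox, Phys. Rev. E **62**, R1473 (2000).

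[6] H.-W. Xi, R. Toral, J. D. Gunton and M. I. Tribelsky, Phys. Rev. E **62**, R17 (2000).

[7] S. Tajima and H. S. Greenside, Phys. Rev. E **66**, 017205 (2002).

[8] R. W. Wittenberg, Discrete Contin. Dyn. Syst. **34**, 5325 (2014).

[9] F. Otto, J. Funct. Anal. **257**, 2188 (2009).

[10] M. Goldman, M. Josien and F. Otto, arXiv:1503.06059.

[11] B. Ingimarson, I. Kukavica and Q. Xu, arXiv:2611.04134.

[12] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed. (Springer, 1997), Chap. V; V. V. Chepyzhov and A. A. Ilyin, Discrete Contin. Dyn. Syst. **10**, 117 (2004).

[13] S. Lepri, A. Politi and A. Torcini, J. Stat. Phys. **82**, 1429 (1996).

[14] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983); W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).

[15] J. Bourgain and M. Goldstein, Ann. of Math. **152**, 835 (2000).

[16] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840 (Springer, 1981).

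[17] S. Łojasiewicz, Ann. Scuola Norm. Sup. Pisa **18**, 449 (1964).

[18] J. F. C. Kingman, Proc. London Math. Soc. **13**, 593 (1963).

[19] A. S. Kechris, *Classical Descriptive Set Theory* (Springer, 1995), Theorem 21.10.

[20] A. Eden, RAIRO Modél. Math. Anal. Numér. **23**, 405 (1989).
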